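\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\newcommand{\K}{\mathcal K}
\newcommand{\B}{\mathcal B}
\newcommand{\CG}{\mathcal{CG}}
\newcommand{\Cp}{\mathcal C_{parab}}

\title{A short proof of hyperbolicity for the curve graphs\\ of Artin-Tits groups of type $B$, $\widetilde A$ and $\widetilde C$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{graph of irreducible parabolic subgroups} plays for an Artin-Tits group the role that the curve graph plays for a braid group. Calvez and Cisneros de la Cruz proved that it is hyperbolic in types $B_n$, $\widetilde A_n$ and $\widetilde C_n$, by means of the theorems of Masur-Minsky and of Vokes.

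We give a direct proof which treats the three families together and assumes the hyperbolicity of no other graph. It has a single geometric step: an arc between two of three chosen punctures is joined to the third one. The hyperbolicity constant is at most $25$ for every type and rank.
\end{abstract}

\section{Introduction and background}\label{S:Intro}

Let $\Gamma$ be a \emph{Coxeter graph}: a finite simple graph with vertex set $S$, whose edges $\{s,t\}$ carry labels $m_{s,t}\in\{3,4,\ldots,\infty\}$. Put $m_{s,t}=2$ when $s\neq t$ are not joined. The \emph{Artin-Tits group} $A_\Gamma$ is generated by $S$, with a relation $sts\cdots=tst\cdots$ between words of length $m_{s,t}$ whenever $m_{s,t}$ is finite. If $\emptyset\neq X\subsetneq S$ spans a connected subgraph, the conjugates of $\langle X\rangle$ are called \emph{proper irreducible parabolic subgroups}.

\begin{definition}\cite{CGGMW,MW}\label{D:CParab}
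The graph $\Cp(\Gamma)$ has one vertex for each proper irreducible parabolic subgroup of $A_\Gamma$. Two different subgroups are adjacent when one contains the other, or when they commute elementwise and intersect trivially.
\end{definition}

This definition is modelled on the \emph{curve graph} $\CG(\D_N)$ of the closed disk with $N$ punctures. Its vertices, called \emph{curves}, are the isotopy classes of simple closed curves surrounding between $2$ and $N-1$ punctures, and its edges join distinct curves that can be drawn disjointly.

Every graph, including every subgraph, is given its own path metric with edges of length one. As in \cite{HPW}, a connected graph is \emph{$k$-hyperbolic} if for each triangle of geodesic edge paths some vertex is within distance $k$ of all three sides. The existence of such a $k$ is one of the standard equivalent forms of Gromov hyperbolicity.

Four families of Coxeter graphs will occur, in which unspecified labels are $3$. The graph $A_n$ is a path on $n$ vertices, and $B_n$ is the same path with its first edge labelled $4$. The graph $\widetilde A_n$ is a cycle on $n+1$ vertices, and $\widetilde C_n$ is a path on $n+1$ vertices with its first and last edges labelled $4$. We reprove the following two theorems of Calvez and Cisneros de la Cruz \cite[Theorems 1.2 and 1.3]{CC}, adding a uniform constant.

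\begin{theorem}\label{T:B}
If $n\geqslant3$, the three graphs $\Cp(B_n)$, $\Cp(A_n)$ and $\CG(\D_{n+1})$ are isomorphic and $25$-hyperbolic.
\end{theorem}

\begin{theorem}\label{T:Tilde}
If $n\geqslant2$ and $\Gamma$ is $\widetilde A_n$ or $\widetilde C_n$, then $\Cp(\Gamma)$
\begin{itemize}
\item[(i)] is connected,
\item[(ii)] is isomorphic to an induced subgraph of $\CG(\D_{n+2})$,
\item[(iii)] has infinite diameter,
\item[(iv)] is $25$-hyperbolic.
\end{itemize}
\end{theorem}

In \cite{CC}, parabolic subgroups are matched with curves one family at a time, using explicit braids and structure theorems for Artin-Tits groups of spherical type. Hyperbolicity then comes from Masur and Minsky \cite{MM} in type $B$. In the euclidean types it comes from a theorem of Vokes \cite{Vokes}, which rests on \cite{MM} and on the theory of hierarchically hyperbolic spaces.

Here the matching is done once, by a change of coordinates, and all the metric assertions come from the next statement.

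\begin{theorem}\label{T:K}
Let $N\geqslant4$ and choose three punctures of $\D_N$, called \emph{terminals}. Let $\K$ be any induced subgraph of $\CG(\D_N)$ which contains all the curves that surround only terminals. Then $\K$ is connected, $25$-hyperbolic and of infinite diameter.
\end{theorem}

To guess a geodesic between two curves $a$ and $b$, we take all the arcs between terminals which consist of a path missing $a$ followed by a path missing $b$. Joining such an arc to the third terminal produces a tripod, hence two new arcs. This move verifies each hypothesis of the guessing geodesics criterion in a few lines (Proposition~\ref{P:Guess}).

The criterion is due to Masur-Schleimer \cite{MS} and Bowditch \cite{Bowditch}. The move descends from the unicorn surgery of Hensel, Przytycki and Webb \cite{HPW}, which was adapted to graphs of arcs with constrained endpoints in \cite[Section 5]{DFV}, \cite[Section 6]{FGM}, \cite{APF} and \cite{Kopreski}. The closest argument is that of Aramayona, de Pool and Fern\'andez \cite[Section 4]{APF}, who attach a triangle of arcs to each vertex and already obtain slimness by surgery from the third corner. Our simplification is to ask that the two halves of an arc \emph{miss two given curves}, instead of \emph{following two given arcs}. We then need no auxiliary arcs attached to the vertices, no minimal position of arcs, and no arc graph to be compared with $\K$. The bound for adjacent vertices, the longest step of the hyperbolicity proof in \cite{APF}, takes one move.

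For the infinite diameter we adapt an argument of Bestvina, Bridson and Wade on free factors \cite[Section 3]{BBW}, viewing point-pushing in the spirit of \cite{KLS}. The further results of \cite{CC}, on the distortion of the subgraphs and on hyperbolic structures, are not revisited.

Section~\ref{S:Prer} lists the classical facts that we use and proves the criterion. Section~\ref{S:K} proves Theorem~\ref{T:K}, and Section~\ref{S:Parab} deduces Theorems~\ref{T:B} and~\ref{T:Tilde}.

\section{Prerequisites}\label{S:Prer}

\subsection{Braids and curves}\label{S:Curves}

We regard punctures as marked points of a round planar disk, and braids as mapping classes of $\D_N$. Fix a complete hyperbolic metric of finite area on the open disk minus the punctures, and \emph{represent each curve by its geodesic}. Adjacent curves are then actually disjoint \cite[Section 1.2]{FM}; this is our only use of the metric. The \emph{sides} of a curve $c$ are the two components of $\D_N\setminus c$.

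Let $\B(c)$ be the group of braids supported in the disk bounded by $c$. We use three standard facts \cite[Sections 1.3 and 9.1, Fact 3.9]{FM}.
\begin{itemize}
\item[(B1)] Deleting the strands outside $c$ identifies $\B(c)$ with the braid group on the punctures inside $c$. The Dehn twist $T_c$ is its full twist, so it is pure and central in $\B(c)$.
\item[(B2)] The twists $T_a$ and $T_b$ commute if and only if $a$ and $b$ are equal or disjoint.
\item[(B3)] (Change of coordinates.) A permutation of the punctures which maps those inside $a$ onto those inside $b$ is induced by a braid taking $a$ to $b$.
\end{itemize}

\subsection{Artin-Tits groups as groups of braids}\label{S:Models}

We attach to each of our Coxeter graphs $\Gamma$ a configuration of $N$ punctures, some of which are called \emph{frozen}.
\begin{center}
\begin{tabular}{c|c|l|l}
$\Gamma$ & $N$ & position of the punctures & frozen punctures\\ \hline
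$A_n$ & $n+1$ & in a row & none\\
$B_n$ & $n+1$ & in a row & the first\\
$\widetilde C_n$ & $n+2$ & in a row & the first and the last\\
$\widetilde A_n$ & $n+2$ & vertices and center of a regular $(n+1)$-gon & the center
\end{tabular}
\end{center}
The vertices of $\Gamma$ correspond, in order, to the \emph{segments} between consecutive punctures of the row or of the polygon. Send each vertex to the half-twist along its segment, or to the square of this half-twist if the segment ends at a frozen puncture. Let $\widehat G$ be the group of braids fixing each frozen puncture. Like \cite{CC}, we start from the following classical presentations.

\begin{proposition}\label{P:Models}
This assignment embeds $A_\Gamma$ as a subgroup $G$ of $\widehat G$.
\begin{itemize}
\item[(i)] In types $A_n$, $B_n$ $(n\geqslant1)$ and $\widetilde C_n$ $(n\geqslant2)$, we have $G=\widehat G$.
\item[(ii)] In type $\widetilde A_n$ $(n\geqslant2)$, we have $\widehat G=G\rtimes\langle\rho\rangle$, where the braid $\rho$ rotates the polygon by one step.
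\end{itemize}
\end{proposition}

Type $A$ is Artin's presentation. See \cite{KP} for types $B$ and $\widetilde A$, and \cite[Section 4]{Allcock} for type $\widetilde C$.

\subsection{A criterion for hyperbolicity}

The next lemma is a version of \cite[Proposition 3.1]{Bowditch}. We include the proof, which follows Bowditch's method.

\begin{lemma}\label{L:Criterion}
Suppose that to all vertices $a,b$ of a graph is assigned a set of vertices $L(a,b)$, so that:
\begin{itemize}
\item[(i)] $L(a,b)$ contains a finite sequence from $a$ to $b$ whose consecutive terms are at distance at most $2$;
\item[(ii)] for every vertex $c$, the set $L(a,b)$ lies in the $2$-neighborhood of $L(a,c)\cup L(c,b)$;
\item[(iii)] if $d(a,b)\leqslant1$, then $L(a,b)$ lies in the $3$-neighborhood of $\{a,b\}$.
\end{itemize}
Then the graph is connected and $25$-hyperbolic.
\end{lemma}

\begin{proof}
Connectivity follows from (i). Fix a finite geodesic, and write $[a,b]$ for its part between two of its vertices $a,b$. Bisecting $j$ times with (ii) and then using (iii), we get
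\begin{equation}\label{E:Log}
d(v,[a,b])\leqslant 2j+3\qquad\text{whenever } v\in L(a,b) \text{ and } d(a,b)\leqslant2^j.
\end{equation}
So we may choose $a,b$ on the geodesic and $v\in L(a,b)$ maximizing $M=d(v,[a,b])$. Let $q\in[a,b]$ be a vertex nearest to $v$, and let $[a',b']$ be the part of $[a,b]$ within distance $2M+5$ of $q$. If $a'\neq a$, then $d(v,[a,a'])\geqslant M+5$, so $d(v,L(a,a'))\geqslant5$ by maximality of $M$. Likewise $d(v,L(b',b))\geqslant5$ if $b'\neq b$. At most two applications of (ii) therefore give $d(v,L(a',b'))\leqslant4$, and \eqref{E:Log} yields
$$M\leqslant 7+2\lceil\log_2(4M+10)\rceil.$$
This forces $M\leqslant21$. Thus every set $L(a,b)$ lies within $21$ of every geodesic from $a$ to $b$.

Now take a geodesic triangle with corners $a,b,c$. Each term of the sequence in (i) is within $21$ of $[a,b]$ and, by (ii), within $23$ of $[a,c]\cup[c,b]$. Consider the last term within $23$ of $[a,c]$. Either it is $b$, or the next term is within $23$ of $[c,b]$. In both cases it is within $25$ of all three sides.
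\end{proof}

\subsection{Free groups}

This subsection is needed only for the infinite diameter. Let $\Phi$ be a free group with a fixed finite basis of at least two elements. Each $g\neq1$ has an axis $\ell_g$ in the Cayley tree. We use two classical facts.
\begin{itemize}
\item[(F1)] If $\ell_g$ and $\ell_h$ are disjoint, then $gh\neq1$ and $\ell_{gh}$ meets both of them \cite[Section 1]{CM}.
\item[(F2)] If $g\neq1$ lies in a proper free factor, then some reduced word of length two cannot be read along $\ell_g$ in either direction.
\end{itemize}
The second is a weak form of Whitehead's lemma (see \cite{Stallings}, or \cite{HW} for a short proof). Indeed, consider the graph on the basis letters and their inverses which joins $\xi$ to $\zeta^{-1}$ whenever $\xi\zeta$ is read along $\ell_g$. Whitehead's lemma says that it is disconnected or has a cut vertex, and (F2) says only that it is not complete.

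\section{The graph $\K$}\label{S:K}

Let $\K$ be as in Theorem~\ref{T:K}, and let $d$ be its distance, a priori possibly infinite.

\subsection{Connectivity and hyperbolicity}

A \emph{path} is an embedded polygonal path in the open disk, possibly reduced to a point, which meets no puncture other than terminals. An \emph{arc} is a path joining two different terminals; it may pass through the third. Paths and arcs are not taken up to isotopy. We write $u[p,q]$ for the part of a path $u$ between two of its points.

The boundary of a thin regular neighborhood of an arc $u$ surrounds two or three terminals and no other puncture. As $N\geqslant4$, it defines a vertex $\widehat u$ of $\K$. Observe that, for a vertex $c$ of $\K$,
\begin{equation}\label{E:Side}
\text{if $u$ misses one of the sides of $c$, then $d(\widehat u,c)\leqslant1$.}
\end{equation}
Indeed, pushing $c$ slightly into that side makes it disjoint from $u$, hence from a thin neighborhood of $u$. In particular \eqref{E:Side} applies when $u$ is disjoint from $c$.

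\begin{lemma}[Tripod move]\label{L:Tripod}
Let $u$ be an arc from $x$ to $y$, and let $z$ be the third terminal. Let $C$ be a vertex of $\K$, or the union of two adjacent vertices, and suppose that each curve of $C$ is at distance more than $1$ from $\widehat u$. Then there is a path $w$ disjoint from $C$, joining $z$ to a point $m$ of $u$, such that
$$u_x=u[x,m]\cup w\qquad\text{and}\qquad u_y=w\cup u[m,y]$$
are arcs, and the vertices $\widehat u_x$ and $\widehat u_y$ are within distance $2$ of $\widehat u$.
\end{lemma}

\begin{proof}
By \eqref{E:Side}, $u$ meets both sides of each curve of $C$. It therefore meets every component of $\D_N\setminus C$: when there are three components, two of them are sides and the third separates these two. Inside the component containing $z$, follow a path from $z$ to $u$ and stop at its first point $m$ on $u$. This defines $w$, which is a point if $z\in u$.

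The set $u\cup w$ is a tree containing the three terminals and no other puncture. So $u_x$ and $u_y$ are arcs, and the boundary of a regular neighborhood of this tree is a vertex of $\K$ equal or adjacent to each of $\widehat u$, $\widehat u_x$ and $\widehat u_y$.
\end{proof}

\begin{definition}\label{D:L}
Let $a,b$ be vertices of $\K$. An \emph{$(a,b)$-arc} is an arc consisting of a path $s$ disjoint from $a$ followed by a path $t$ disjoint from $b$. We put
$$L(a,b)=\{a,b\}\cup\{\widehat u\ |\ u\text{ is an $(a,b)$-arc}\}.$$
\end{definition}

Since $s$ or $t$ may be a point, any arc disjoint from $a$ or from $b$ is an $(a,b)$-arc.

\begin{proposition}\label{P:Guess}
The sets $L(a,b)$ satisfy the hypotheses of Lemma~\ref{L:Criterion}. Hence $\K$ is connected and $25$-hyperbolic.
\end{proposition}

\begin{proof}
For an $(a,b)$-arc $u$ we keep the notation of Lemma~\ref{L:Tripod} and Definition~\ref{D:L}, with $s$ starting at $x$ and $t$ ending at $y$.

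(i) Two of the three terminals lie on the same side of $a$. Join them in that side by an arc $u$, in general position so that $u\cap b$ is finite. Begin the sequence with $a,\widehat u$.

Suppose that the sequence has reached an $(a,b)$-arc $u$. If $d(\widehat u,b)\leqslant1$, finish with $b$. Otherwise make the tripod move with $C=b$. If $u_y$ is disjoint from $b$, finish with $\widehat u_y,b$. If not, then $u[m,y]$ meets $b$, so $m\in s$. Thus $u_x$ is an $(a,b)$-arc, and it has fewer points on $b$ than $u$ has. Continue from $u_x$; the process must stop.

(ii) Let $u$ be an $(a,b)$-arc. Since $c\in L(a,c)$, we may assume that $d(\widehat u,c)>1$. Make the tripod move with $C=c$. If $m\in s$, then $u_x$ is an $(a,c)$-arc. If $m\in t$, then $u_y$ is a $(c,b)$-arc.

(iii) Let $d(a,b)\leqslant1$ and let $u$ be an $(a,b)$-arc. We may assume that $d(\widehat u,\{a,b\})>1$. Make the tripod move with $C=a\cup b$. If $m\in s$, then $u_x$ is disjoint from $a$. If $m\in t$, then $u_y$ is disjoint from $b$. Either way, $d(\widehat u,\{a,b\})\leqslant3$ by \eqref{E:Side}.
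\end{proof}

\subsection{Infinite diameter}

Every curve is disjoint from some arc, so $\K$ is $1$-dense in $\CG(\D_N)$. The next proposition thus follows, as in \cite{CC}, from the known infinite diameter of the curve graph. We give a direct proof so as to depend on no part of \cite{MM}.

\begin{proposition}\label{P:Diam}
The graph $\K$ has infinite diameter.
\end{proposition}

\begin{proof}
Fix a puncture $p$, let $Y$ be the disk with the other punctures removed, and let $\Phi=\pi_1(Y,p)$, a free group of rank $N-1$. For a curve $c$, let $H_c\leqslant\Phi$ consist of the classes of loops disjoint from $c$. This subgroup depends only on the isotopy class of $c$, and it has two properties.

First, $H_c$ lies in a proper free factor. Indeed, in the side of $c$ not containing $p$ there is an embedded interval $e$ joining a puncture to another puncture or to $\partial\D_N$, with no puncture in its interior. It does not separate $Y$, so $\Phi=\pi_1(Y\setminus e,p)*\mathbb Z$, and $H_c$ lies in the first factor.

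Second, $H_a\cap H_b\neq\{1\}$ if $a$ and $b$ are equal or disjoint. To see this, walk from $p$ until just before meeting $a\cup b$, run once parallel to the curve about to be met, and walk back. This loop misses $a\cup b$ and has winding number $\pm1$ around some puncture other than $p$.

Fix a basis of $\Phi$ and a cyclically reduced word $\beta$, of length $\lambda$, containing every reduced word of length two. Let $\pi$ be the nearest point projection of the Cayley tree onto $\ell_\beta$, and put
$$\Pi_c=\bigcup_{1\neq g\in H_c}\pi(\ell_g).$$
Each $\pi(\ell_g)$ in this union is a point or equals $\ell_g\cap\ell_\beta$. By (F2) it contains no copy of $\beta$, so its length is less than $2\lambda$. By (F1), $\Pi_c$ then has diameter at most $6\lambda$. Moreover, $\Pi_a$ meets $\Pi_b$ whenever $d(a,b)\leqslant1$. Consequently, for all vertices $a,b$ of $\K$,
\begin{equation}\label{E:Lip}
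\operatorname{diam}(\Pi_a\cup\Pi_b)\leqslant6\lambda\,(d(a,b)+1).
\end{equation}

Pushing $p$ around $\beta$ in the appropriate direction gives a pure braid $f$ which acts on $\Phi$ by $g\mapsto\beta g\beta^{-1}$ \cite[Section 4.2]{FM}. Let $c$ be a curve surrounding only terminals. For $k\geqslant0$, the curve $f^k(c)$ surrounds the same punctures, so it belongs to $\K$. The set $\Pi_{f^k(c)}=\beta^k\Pi_c$ is the translate of $\Pi_c$ by $k\lambda$ along $\ell_\beta$. Now \eqref{E:Lip} gives $d(c,f^k(c))\geqslant k/6-1$.
\end{proof}

Propositions~\ref{P:Guess} and~\ref{P:Diam} together prove Theorem~\ref{T:K}.

\section{The graphs $\Cp(B_n)$, $\Cp(\widetilde A_n)$ and $\Cp(\widetilde C_n)$}\label{S:Parab}

Let $\Gamma$ be one of the graphs of Section~\ref{S:Models}, with $N\geqslant4$, and identify $A_\Gamma$ with $G$. The following graphs of curves are those found in \cite{CC}, and in \cite{CGGMW} for type $A$.

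\begin{definition}
In types $A_n$ and $B_n$, let $\K_\Gamma=\CG(\D_N)$. In types $\widetilde A_n$ and $\widetilde C_n$, let $\K_\Gamma$ be the subgraph induced by the curves which leave at least one frozen puncture outside. For a vertex $c$ of $\K_\Gamma$, put $G(c)=G\cap\B(c)$.
\end{definition}

The group $G$ preserves $\K_\Gamma$, and $G(g(c))=g\,G(c)\,g^{-1}$ for $g\in G$.

\begin{lemma}\label{L:Parab}
The groups $G(c)$, for $c$ a vertex of $\K_\Gamma$, are exactly the proper irreducible parabolic subgroups of $G$. Moreover, $T_c\in G(c)$.
\end{lemma}

\begin{proof}
Let $\emptyset\neq X\subsetneq S$ span a connected subgraph. Its segments form an embedded interval, and the boundary of a regular neighborhood of this interval is a vertex $c_X$ of $\K_\Gamma$. Call these curves \emph{standard}. By (B1), $\B(c_X)$ is the braid group whose Artin generators are the half-twists along the segments of $X$.

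If the interval contains no frozen puncture, then $\B(c_X)=\langle X\rangle\subset G$. Otherwise we are in type $B$ or $\widetilde C$, and the interval contains exactly one frozen puncture, at one of its ends. Then $G(c_X)$ is the stabilizer of this puncture in $\B(c_X)$, which is $\langle X\rangle$ by Proposition~\ref{P:Models} for $B_{|X|}$. In both cases $G(c_X)=\langle X\rangle$, and this group contains $T_{c_X}$.

It remains to see that each vertex $c$ of $\K_\Gamma$ is in the $G$-orbit of a standard curve. Say that $c$ surrounds $k\leqslant N-1$ punctures. At most one of them is frozen. If one is, take the $k$ consecutive punctures at that end of the row; if none is, take any $k$ consecutive unfrozen punctures. This gives a standard curve $c_X$ surrounding $k$ punctures, with the same frozen ones as $c$. By (B3), $c=h(c_X)$ for some $h\in\widehat G$. We are done if $G=\widehat G$. In type $\widetilde A_n$, write $h=g\rho^j$ with $g\in G$, and note that $\rho^j(c_X)$ is again standard.
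\end{proof}

\begin{proposition}\label{P:Iso}
The map $c\mapsto G(c)$ is a graph isomorphism from $\K_\Gamma$ to $\Cp(\Gamma)$.
\end{proposition}

\begin{proof}
The map is onto by Lemma~\ref{L:Parab}. Suppose that $G(a)$ and $G(b)$ are equal or adjacent. Since $T_a$ and $T_b$ belong to their respective centers, these twists commute. By (B2), $a$ and $b$ are equal or disjoint.

Two strands have nonzero linking number in some pure braid of $G(c)$ exactly when both are inside $c$, because $T_c\in G(c)\subset\B(c)$. So if $G(a)=G(b)$, the curves $a$ and $b$ surround the same punctures. Being equal or disjoint, they are then isotopic. Hence the map is injective.

Finally, let $a$ and $b$ be adjacent. If the disks they bound are nested, so are $G(a)$ and $G(b)$. If these disks are disjoint, the two groups commute. They also intersect trivially, since deleting the strands outside $a$ is injective on $\B(a)$ and kills $\B(b)$. Thus $G(a)$ and $G(b)$ are adjacent.
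\end{proof}

\begin{proof}[Proof of Theorems~\ref{T:B} and~\ref{T:Tilde}]
The assumptions on $n$ say exactly that $N\geqslant4$. Proposition~\ref{P:Iso} gives the isomorphisms of Theorem~\ref{T:B} and of Theorem~\ref{T:Tilde}(ii). In types $A$ and $B$, take any three punctures as terminals. In types $\widetilde A$ and $\widetilde C$, set one frozen puncture aside and take any three of the other punctures. Every curve surrounding only terminals then lies in $\K_\Gamma$, so Theorem~\ref{T:K} gives all the remaining assertions.
\end{proof}

\end{document}
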